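\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{IPL}{Ideal Perturbation Lemma (IPL)}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{formulas}{}[section]

\newcommand{\td}{\tilde d}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\tR}{\tilde{\mathcal R}_{\mathrm{iso}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{\bf THE IDEAL PERTURBATION LEMMA\\ BY CONJUGATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Markl's Ideal Perturbation Lemma. A strong homotopy
equivalence is a square root of $-1$ on a mapping cone, and we perturb it by
conjugating with one triangular matrix. None of the higher coherence relations
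has to be verified.

The same conjugation yields the operadic form of the lemma and the classical
perturbation lemmas.
\end{abstract}

\section{Introduction and results}
\label{intro}

We work with complexes of abelian groups, whose differentials have degree $-1$.
Complexes carry complete descending filtrations, and all maps preserve them. A
\emph{perturbation} of a map differs from it by a map that raises the
filtration; a perturbation of a differential is also required to square to
zero. Section~\ref{filtrations} spells out these conventions.

Perturbation theory asks how a chain homotopy equivalence between $M$ and $N$
responds to a perturbation of $d_M$. Markl~\cite{M} showed that there is no
universal answer if the two given homotopies are to be perturbed along with the
maps, and that there is one for the following finer structure.

\begin{definition}
\label{she}
A strong homotopy equivalence (SHE) from $(M,d_M)$ to $(N,d_N)$ is a quadruple
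of formal series of maps
\begin{align*}
F&=F_0+F_2+\cdots:M\to N, & H&=H_1+H_3+\cdots:M\to M,\\
G&=G_0+G_2+\cdots:N\to M, & L&=L_1+L_3+\cdots:N\to N,
\end{align*}
the subscripts being degrees, such that, degree by degree,
\begin{equation}
\label{axioms}
\begin{aligned}
d_NF-Fd_M&=FH-LF, &\qquad d_MH+Hd_M&=GF-HH-1,\\
d_MG-Gd_N&=GL-HG, & d_NL+Ld_N&=FG-LL-1.
\end{aligned}
\end{equation}
\end{definition}

This is \cite[Definition~1]{M} in condensed notation. The lowest components of
the four equations say that $(F_0,G_0,H_1,L_1)$ is an \emph{ordinary homotopy
equivalence}: $F_0$ and $G_0$ are chain maps, and $H_1$, $L_1$ are homotopies
from $G_0F_0$, $F_0G_0$ to the identities. The main theorem of~\cite{M} reads
as follows.

\begin{IPL}
Let $(F,G,H,L)$ be a SHE between complete filtered complexes $(M,d_M)$ and
$(N,d_N)$, and let $\td_M=d_M+\pa$ be a perturbation of $d_M$. Then $d_N$, $F$,
$G$, $H$, $L$ have perturbations $\td_N$, $\tilde F$, $\tilde G$, $\tilde H$,
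$\tilde L$ such that $(\tilde F,\tilde G,\tilde H,\tilde L)$ is a SHE from
$(M,\td_M)$ to $(N,\td_N)$. They depend functorially on $\td_M$ and
$(F,G,H,L)$.
\end{IPL}

Functoriality means that a pair of degree zero maps $M\to M'$, $N\to N'$
intertwining two sets of input data also intertwines the outputs. Markl obtains
it in a sharper, universal form, as a retraction of operads. We prove that form
as well, in Theorem~\ref{retraction}.

The proof in~\cite{M} writes down the perturbed maps as infinite series and
checks the equations~(\ref{axioms}) for them by direct calculation.
Hogancamp~\cite[Theorem~4.6 and Corollary~4.9]{H} extends the lemma to curved
complexes, again by verifying the required identities for explicit formulas.
For ordinary homotopy equivalences, Huebschmann and Kadeishvili~\cite{HK} use a
mapping cylinder to reduce to deformation retracts; direct calculations in this
and related settings are given in \cite{C,CLZ}.

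Our proof has two steps. The equations~(\ref{axioms}) say that the matrix
\begin{equation}
\label{X}
X=\mat{d_M+H}{-G}{F}{-d_N-L}
\end{equation}
satisfies $X^2=-1$, and this equation survives any conjugation. It therefore
suffices to find a conjugation that puts $\td_M$ in the place of $d_M$ and
keeps the shape of the matrix. We show that
\begin{equation}
\label{P}
\tilde X=PXP^{-1},\qquad P=\mat{1-\pa H_1}{\pa G_0}{0}{1},
\end{equation}
does so. The reason is that the top row of $P$ is a boundary, hence a chain
map. The whole proof consists of Lemmas~\ref{dictionary} and~\ref{key} and the
paragraph following them. It uses no outside result, and no series has to be
expanded.

Since $P$ involves only $H_1$ and $G_0$, the argument also applies when no
higher homotopies are given beyond $F_2$.

\begin{theorem}
\label{ordinary}
Let $(F_0,G_0,H_1,L_1)$ be an ordinary homotopy equivalence of complete
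filtered complexes, and suppose that
\begin{equation}
\label{obstruction}
F_0H_1-L_1F_0=d_NF_2-F_2d_M
\end{equation}
for some $F_2:M\to N$ of degree $2$. Then each perturbation of $d_M$
functorially determines perturbations of $d_N,F_0,G_0,H_1,L_1,F_2$ that again
form an ordinary homotopy equivalence satisfying~(\ref{obstruction}).
\end{theorem}

This gives \cite[Theorem~2]{M}, without the obstruction theory used there to
extend the data to a SHE. The Basic Perturbation Lemma and the lemma of
Huebschmann and Kadeishvili follow in a few lines; see Examples~\ref{bpl}
and~\ref{hk}.

Both steps of the proof have antecedents. The description of a SHE as a curved
differential on the mapping cone is due to Hogancamp~\cite[Section~3]{H}, and
Getzler~\cite{G} describes contractions and their perturbations in the same
language. For strong deformation retracts with side conditions, it is known
that the perturbed data arise by conjugation with an automorphism of $M$; see
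Barnes and Lambe~\cite{BL}, Chuang and Lazarev~\cite{CL}, and
Vok\v r\'\i nek~\cite{V}, who finds the analogue of $1-\pa H_1$ by asking that a
certain map be a boundary. Contractions of cones are used to prove special
perturbation lemmas in \cite[Appendix~A]{BHP}. What appears to be new here is
to leave the cone unchanged and perturb only its projection to $M$. This makes
conjugation available for every SHE, with no side conditions.

\medskip
\noindent{\bf Plan of the paper:}
Section~\ref{filtrations} fixes conventions, and Section~\ref{cones} translates
Definition~\ref{she} into the equation $X^2=-1$. The IPL and
Theorem~\ref{ordinary} are proved in Section~\ref{proofs}, and the operadic
statement in Section~\ref{operads}. Section~\ref{concept} says where $P$ comes
from. The Appendix lists the resulting formulas, and shows that a variant of
$P$ returns exactly those of~\cite{M}.

\section{Filtrations and series}
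\label{filtrations}

A \emph{complete filtration} of a graded group $M$ is a sequence of graded
subgroups $M=M^{(0)}\supset M^{(1)}\supset\cdots$ such that
$M=\varprojlim M/M^{(p)}$ in each degree. Call a map $u:M\to N$ \emph{small} if
$u(M^{(p)})\subset N^{(p+1)}$ for all $p$. Thus $\tilde f$ is a perturbation of
$f$ when $\tilde f-f$ is small. A composite with a small factor is small. If
$u$ is a small endomorphism of degree zero, then completeness makes $1-u$
invertible, and the inverse $1+u+u^2+\cdots$ is a perturbation of $1$. This is
the only use of completeness in the proof of the IPL.

A \emph{series} is a formal sum $\sum_{n\geq n_0}a_n$ in which $a_n$ is a map
of degree $n$. Series are multiplied by composing their terms, without signs.
Each degree of a product receives finitely many terms, so no convergence is
involved. Perturbations of series are understood termwise.

\section{Strong homotopy equivalences and cones}
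\label{cones}

Let $C$ be the graded group with $C_n=M_{n-1}\oplus N_n$, filtered by the
subgroups $M^{(p)}\oplus N^{(p)}$. Write $\pi:C\to M$ for the projection and
$\iota:M\to C$ for the inclusion. We write endomorphisms of $C$ as $2\times2$
matrices acting on columns, so that $\pi Y$ is the top row of $Y$.

\begin{lemma}[cf.~\cite{H}]
\label{dictionary}
Fix a filtered complex $(M,d_M)$ and a filtered graded group $N$.
Formula~(\ref{X}) is a bijection between
\begin{itemize}
\item[(i)] differentials $d_N$ on $N$ together with a SHE from $(M,d_M)$ to
$(N,d_N)$, and
\item[(ii)] series $X=X_{-1}+X_1+X_3+\cdots$ of endomorphisms of $C$ such that
\[
X^2=-1\quad\text{and}\quad \pi X_{-1}=d_M\pi .
\]
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
In the grading of $C$, the homogeneous terms of~(\ref{X}) are
\begin{equation}
\label{terms}
X_{-1}=\mat{d_M}{0}{F_0}{-d_N},\qquad
X_{2m+1}=\mat{H_{2m+1}}{-G_{2m}}{F_{2m+2}}{-L_{2m+1}},\quad m\geq0.
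\end{equation}
Conversely, the condition $\pi X_{-1}=d_M\pi$ says that the top row of $X_{-1}$
is $(d_M,0)$. So every series $X_{-1}+X_1+\cdots$ satisfying it has the
form~(\ref{terms}), for unique maps $d_N,F_i,G_i,H_i,L_i$ of the appropriate
degrees. Now
\[
X^2=\mat{(d_M+H)^2-GF}{G(d_N+L)-(d_M+H)G}{F(d_M+H)-(d_N+L)F}{(d_N+L)^2-FG},
\]
so $X^2=-1$ is equivalent to $d_N^2=0$ together with~(\ref{axioms}).
\end{proof}

Put $D:=X_{-1}$ and $K:=X_1$. The components of $X^2=-1$ in degrees $-2$ and
$0$, and the second condition in~(ii), read
\begin{equation}
\label{DK}
D^2=0,\qquad DK+KD=-1,\qquad \pi D=d_M\pi .
\end{equation}
Up to signs, $(C,D)$ is the mapping cone of $F_0$ and $K$ is a contraction of
it.

\section{Proofs}
\label{proofs}

\begin{lemma}
\label{key}
Let $D$ and $K$ be endomorphisms of $C$ of degrees $-1$ and $1$
satisfying~(\ref{DK}), and let $\td_M=d_M+\pa$ be a perturbation of $d_M$. Then
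$P:=1-\iota\pa\pi K$ is an automorphism of $C$ of degree zero, $P$ and $P^{-1}$
are perturbations of $1$, and
\[
\pi\,PDP^{-1}=\td_M\pi .
\]
\end{lemma}

\begin{proof}[\bf Proof]
The first two claims hold because $\iota\pa\pi K$ is small. By~(\ref{DK}),
\begin{equation}
\label{boundary}
\pi P=-\pi(DK+KD)-\pa\pi K=-(\td_M\pi K+\pi KD).
\end{equation}
As $D^2=0$ and $\td_M^{\,2}=0$, it follows that
$\pi PD=-\td_M\pi KD=\td_M\pi P$. Multiply by $P^{-1}$ on the right.
\end{proof}

\begin{proof}[\bf Proof of the IPL]
Let $X$ be the series~(\ref{X}). Apply Lemma~\ref{key} to $D=X_{-1}$ and
$K=X_1$, which gives the matrix $P$ of~(\ref{P}), and put
$\tilde X:=PXP^{-1}$. Then $\tilde X^2=-1$ because $X^2=-1$, and
$\pi\tilde X_{-1}=\td_M\pi$ by Lemma~\ref{key}. By Lemma~\ref{dictionary}, the
entries of $\tilde X$ define a differential $\td_N$ and a SHE from $(M,\td_M)$
to $(N,\td_N)$. They are perturbations of the entries of $X$, since $P$ and
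$P^{-1}$ are perturbations of $1$. Finally, a pair of maps intertwining two
sets of input data intertwines the corresponding $X$ and $P$, and hence
$\tilde X$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{ordinary}]
Define $D=X_{-1}$ and $K=X_1$ by~(\ref{terms}). Written out in entries,
(\ref{DK}) says exactly that $d_N$ is a differential, that $(F_0,G_0,H_1,L_1)$
is an ordinary homotopy equivalence, and that~(\ref{obstruction}) holds. By
Lemma~\ref{key}, the perturbations $PDP^{-1}$ and $PKP^{-1}$ of $D$ and $K$
satisfy~(\ref{DK}) with $\td_M$ in place of $d_M$. Their entries are the
required maps, and functoriality follows as before.
\end{proof}

\begin{example}[Basic Perturbation Lemma]
\label{bpl}
A strong deformation retract with side conditions is an ordinary homotopy
equivalence with $L_1=0$, $F_0H_1=0$, $H_1G_0=0$ and $H_1H_1=0$. We may take
$F_2=0$. The bottom row of $K$ is then zero, and so is that of $PKP^{-1}$.
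Hence $\tilde L_1=0$, which gives $\tilde F_0\tilde G_0=1$.
\end{example}

\begin{example}[Huebschmann--Kadeishvili]
\label{hk}
For an arbitrary ordinary homotopy equivalence, $o:=F_0H_1-L_1F_0$ is a cycle,
that is, $d_No+od_M=0$. Following \cite[Theorem~13]{M}, replace $H_1$ by the
homotopy $H_1':=H_1-G_0o$. Then
\[
F_0H_1'-L_1F_0=(1-F_0G_0)o=-(d_NL_1+L_1d_N)o=d_N(-L_1o)-(-L_1o)d_M .
\]
So Theorem~\ref{ordinary} applies to $(F_0,G_0,H_1',L_1)$ with $F_2=-L_1o$.
This is the result of~\cite{HK} as stated in \cite[Theorem~3]{M}.
\end{example}

\section{The retraction}
\label{operads}

The colored operads of~\cite{M} have only unary operations, so they are
differential graded categories, with two objects $\mathtt B$ and $\mathtt W$.
We recall the two that we need.

Take generators $f_{2m}:\mathtt B\to\mathtt W$, $g_{2m}:\mathtt W\to\mathtt B$,
$h_{2m+1}:\mathtt B\to\mathtt B$ and $l_{2m+1}:\mathtt W\to\mathtt W$, for
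$m\geq0$, of weight $0$ and of the indicated degrees. Add a barred copy of
each, of weight $1$, and generators $x:\mathtt B\to\mathtt B$ and
$y:\mathtt W\to\mathtt W$ of weight $1$ and degree $-1$. The operad $\tR$ is
free on these generators, filtered by weight and completed. Write
$f=\sum f_{2m}$ and $\tilde f=\sum(f_{2m}+\bar f_{2m})$, and similarly for the
other letters. The differential is given by $dx=-xx$, $dy=-yy$,
\begin{align*}
d\tilde f&=\tilde f(x+\tilde h)-(y+\tilde l)\tilde f,&
d\tilde h&=\tilde g\tilde f-\tilde h\tilde h-1-x\tilde h-\tilde hx,\\
d\tilde g&=\tilde g(y+\tilde l)-(x+\tilde h)\tilde g,&
d\tilde l&=\tilde f\tilde g-\tilde l\tilde l-1-y\tilde l-\tilde ly,
\end{align*}
and by the same four formulas for $f,g,h,l$ with $x$ and $y$ omitted. These are
the equations~(\ref{axioms}), after and before perturbation. The closed
suboperad $\cA\subset\tR$ generated by $x$ and the components of $f,g,h,l$ is
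the completed free product $\mathcal D\mathit{if}*\mathcal R_{\mathrm{iso}}$
of~\cite{M}. Its filtered actions are the input data of the IPL.

\begin{theorem}[{\cite[Theorem~15]{M}}]
\label{retraction}
There is a map $r:\tR\to\cA$ of differential filtered operads that restricts to
the identity on $\cA$.
\end{theorem}

\begin{proof}[\bf Proof]
Let $M$ be the direct sum of the two complexes of arrows of $\cA$ with target
$\mathtt B$, and $N$ the direct sum of the two with target $\mathtt W$. Left
composition is a filtered action $\lambda$ of $\cA$ on $M$ and $N$. It commutes
with the differentials by the Leibniz rule, and it is faithful, as one sees by
evaluating on identity arrows. Apply the IPL to the SHE
$(\lambda f,\lambda g,\lambda h,\lambda l)$ and to $\pa=\lambda x$.

Each of the differences $\td_N-d_N$, $\tilde F_{2m}-F_{2m}$, and so on, is a
convergent sum of words in $\pa$ and the components of $F,G,H,L$, with $\pa$
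occurring in every word. For the entries of $PX_nP^{-1}$ with $n\geq1$ this is
clear from~(\ref{P}), and for $\td_N$ and $\tilde F_0$ see~(\ref{bottom})
below. Each difference is therefore the image under $\lambda$ of an element of
$\cA$ of filtration at least $1$. Send $y,\bar f_{2m},\dots$ to these elements,
and fix the generators of $\cA$. This defines a filtered map $r$ that is the
identity on $\cA$.

The conclusion of the IPL says that $\lambda r$ commutes with the differentials
on the generators, and hence everywhere by the Leibniz rule and continuity.
Since $\lambda$ is faithful, $rd=dr$.
\end{proof}

\section{A conceptual explanation}
\label{concept}

Lemma~\ref{dictionary} separates a SHE into two pieces. One is the series $X$,
a structure on $C$ alone, which contains all the coherence relations and in
particular contracts $(C,D)$. The other is the chain map
$\pi:(C,D)\to(M,d_M)$, a split surjection of graded groups. Up to the sign of
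its differential, $N$ is the kernel of $\pi$.

A perturbation of $d_M$ concerns only the second piece, so we keep $X$ and look
for a new $\pi$. A chain map out of a contractible complex is a boundary; here
$\pi=-(d_M\pi K+\pi KD)$. Replacing $d_M$ by $\td_M$ in this expression gives a
chain map $\tilde\pi:(C,D)\to(M,\td_M)$, namely the map~(\ref{boundary}). It is
a perturbation of $\pi$, so it is still a split surjection, and its kernel is
the perturbed $N$. The automorphism $P$ is the change of coordinates that turns
$\tilde\pi$ back into the standard projection.

This also suggests why an ordinary homotopy equivalence is not enough. It
supplies only three of the four entries of $K$, whereas conjugation mixes the
missing entry $F_2$ into the others.

\section{Appendix: Explicit formulas}

\begin{formulas}
\emph{The solution of Section~\ref{proofs}.} Put $a:=(1-\pa H_1)^{-1}$, so that
\[
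P^{-1}=\mat{a}{-a\pa G_0}{0}{1}.
\]
The bottom row of $PDP^{-1}$ is $(F_0,-d_N)P^{-1}$, whence
\begin{equation}
\label{bottom}
\tilde F_0=F_0a,\qquad \td_N=d_N+F_0a\pa G_0 .
\end{equation}
The entries of $PX_{2m+1}P^{-1}$ give, for $m\geq0$,
\begin{align*}
\tilde F_{2m+2}&=F_{2m+2}\,a,\\
\tilde L_{2m+1}&=L_{2m+1}+F_{2m+2}\,a\pa G_0,\\
\tilde H_{2m+1}&=\bigl((1-\pa H_1)H_{2m+1}+\pa G_0F_{2m+2}\bigr)a,\\
\tilde G_{2m}&=(1-\pa H_1)G_{2m}+\pa G_0L_{2m+1}+\tilde H_{2m+1}\pa G_0 .
\end{align*}
\end{formulas}

\begin{formulas}
\emph{Markl's solution.} The proof of the IPL is unchanged if we add to $P$
small terms of degrees $2,4,\dots$, since the resulting series is still
invertible and the degree $-1$ term of the conjugate of $X$ is still
$PDP^{-1}$. Put $Y:=X-D$ and $A:=(1-\pa H)^{-1}=\sum_{q\geq0}(\pa H)^q$, which
converges in each degree, and choose
\[
Q:=1-\iota\pa\pi Y=\mat{1-\pa H}{\pa G}{0}{1},\qquad
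Q^{-1}=\mat{A}{-A\pa G}{0}{1}.
\]
Then $QXQ^{-1}$ is a second solution. Its bottom row is $(F,-d_N-L)Q^{-1}$. To
find its top row, note that $\pi X=d_M\pi+\pi Y$ and $X^2=-1$ give
$\pi YX=-\pi-d_M\pi Y$. Using $\pa d_M=-\td_M\pa$, we get
\[
\pi QX=d_M\pi+\pi Y+\pa\pi+\pa d_M\pi Y=\td_M\pi Q+\pi Y .
\]
So the top row is $(\td_M,0)+(H,-G)Q^{-1}$. With $Z:=A\pa$, and thus $A=1+ZH$,
the two rows read
\[
\tilde F=F+FZH,\quad \tilde G=G+HZG,\quad \tilde H=H+HZH,\quad
\td_N+\tilde L=d_N+L+FZG .
\]
These are the formulas of \cite[Section~5]{M}, and with this solution the proof
of Theorem~\ref{retraction} produces the retraction constructed there.
\end{formulas}

\end{document}
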